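# A Collective Motion Algorithm for Optimal Tracking of Boundaries that Deform, Split and Merge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local algorithm with which $N$ communicating agents of speed at most $V$ follow a moving level set in any dimension $d\ge2$, for all time and without collisions. For a regular boundary of any topology, the Hausdorff distance between swarm and boundary is $O(N^{-1/(d-1)})$, at a speed independent of $N$. When the boundary splits, merges or changes genus at nondegenerate saddles, the distance is $O(N^{-1/(d-1)}+V^{-1})$. Both bounds are optimal for every field in the class considered, even against a central planner who knows the future. The separation between agents also has optimal order, and the results extend to degenerate saddles.

## 1. Introduction

We construct and analyze a rule of motion that keeps a swarm spread over the whole of a moving boundary, such as the edge of a spill or a plume. The difficulty is that the number of agents is fixed. Where the boundary stretches, agents must be supplied from elsewhere at finite speed, although no agent sees more than its immediate surroundings.

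Bertozzi, Kemp and Marthaler [2] modeled such a swarm as an elastic contour. Triandaf and Schwartz [1] extended the model to time-dependent boundaries in two and three dimensions. They reported relative errors of a few percent in simulations, without an error theorem, and left more complex topology for future work.

Rigorous results have since been obtained for regular boundaries. In the plane they include polygonal approximation of slowly moving curves [3], convergence of one vehicle to an unsteady level curve [4], and distribution of a team along a level curve [5]. In space, Matveev and Semakova [6] make each vehicle circle a moving isosurface at its own altitude. Coverage control treats moving domains [7, 8], time-varying densities [9], fixed surfaces with holes [10], and regions carried by a time-dependent diffeomorphism [11]. Meshing and particle methods do follow changes of topology [12, 13], but they create and delete points. To our knowledge, no earlier result keeps a fixed population of speed-limited agents at optimal covering distance on a general deforming surface, or through a change of topology, even in the plane.

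Here we prove both. Under the assumptions of Section 2, and for $N$ and $V$ above fixed thresholds, the smallest achievable Hausdorff error has order

$$
N^{-1/(d-1)}\quad\text{for a regular boundary},\qquad N^{-1/(d-1)}+V^{-1/(q-1)}\quad\text{with saddles of order }q.
$$

The generic case is $q=2$. Our algorithm attains these orders.

The idea is to replace the elastic energy of a contour by the total variation of the density of agents. Its descent produces bounded fluxes, and hence bounded speeds. Several ingredients are borrowed. Sign rules are known in average tracking [14], and their relation to cut conditions is known in dynamic load balancing [15]. Integer loads are made to imitate a continuous process in [16]. Collisions are avoided by the assignment argument of [17]. As in [9], communication runs faster than motion. Our contribution is the resulting algorithm, the estimates that hold uniformly in $N$, in time and through singularities, and the matching lower bound.

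The agents share a clock and a coordinate frame, and control their own velocities. They sense the present boundary, and exchange messages, only within a distance comparable to the tracking error. They know the constants in our assumptions, but not the velocity of the boundary or the places and times at which its topology changes.

Section 2 states the problem, proves the lower bounds and shows how to avoid collisions. Section 3 estimates how the motion of the boundary redistributes area. Section 4 gives the algorithm and its energy estimate. Section 5 proves the main theorem and shows how to launch the swarm from far away. Section 6 concludes.

## 2. The Tracking Problem and Collision-Free Motion

Let the concentration $C(x,t)$ be twice continuously differentiable on $\mathbb R^d\times[-1,\infty)$, with first and second derivatives bounded in norm by $M$. After subtracting the target level, the boundary is
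$$\Gamma_t=\{x:C(x,t)=0\}.$$
We assume that it is nonempty and stays in a fixed cube.

The topology may change at finitely or infinitely many *events* $(X_j,T_j)$, where $X_j\in\Gamma_{T_j}$. Their times are uniformly separated, and we choose the time unit so that $T_1\ge2$ and $T_{j+1}-T_j\ge4$. The events have an integer order $q\ge2$. If there are none, we put $q=1$. Define
$$
R(x,t)=\min\Big\{1,\min_j\big(|x-X_j|+|t-T_j|^{1/q}\big)\Big\},\qquad 
\ell(t)=\min\Big\{1,\min_j|t-T_j|^{1/q}\Big\},
$$
so that $R=\ell=1$ when there are no events. For some $\gamma>0$ and some integer $K\ge1$ we assume:

* **(A1)** $|\nabla C|\ge\gamma R^{q-1}$ on $\Gamma_t$, and $|\nabla^2C|\le MR^{q-2}$ everywhere. At each event, $\nabla C=0$ and $|\partial_tC|\ge\gamma$.
* **(A2)** Every connected component of $\Gamma_t$ has diameter at least $\gamma$.
* **(A3)** Among any $K$ consecutive intervals $(T_j,T_{j+1})$, there is one on which $\Gamma_t$ is connected.

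Without events, these conditions only say that the level set is uniformly regular. With finitely many events, (A3) is vacuous for large $K$.

A nondegenerate saddle with $\partial_tC\neq0$ satisfies (A1) locally with $q=2$. Indeed, with the event at the origin, $|t|=O(|x|^2)$ on the level set, so $|\nabla C|$ has order $|x|+|t|^{1/2}$ there. The monkey saddle $x_1^3-3x_1x_2^2-t$ is a local model with $q=3$.

We write $a\lesssim b$, or $a=O(b)$, when the constant depends only on the *data*: $d,q,M,\gamma,K$, the cube, and the constant $b_0$ in the initial condition (7) below. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

The tracking error of trajectories $x_1,\dots,x_N$ is
$$
\varepsilon=\sup_{t\ge0}d_H\big(\{x_1(t),\dots,x_N(t)\},\Gamma_t\big),
$$
where $d_H$ is the Hausdorff distance. Thus every agent must be near the boundary, and every boundary point must be near an agent.

Steepest descent on $C^2$ with a fixed gain, as in [1], does not make this error tend to zero. For a flat front $C=x\cdot e-vt$ with $|e|=1$, a row of agents parallel to the front lags by $v/2$, however many agents it contains. The following limits apply to all motions.

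**Theorem 1.** *Any $N$ trajectories of speed at most $V$, where $V\ge1$, satisfy $\varepsilon\gtrsim N^{-1/(d-1)}$. If there is an event, they also satisfy $\varepsilon\gtrsim V^{-1/(q-1)}$. If $\varepsilon\le1$ and $N\ge2$, their minimal separation is $O((\varepsilon/N)^{1/d})$.*

*Proof.* By (A1) and the implicit function theorem, $\Gamma_0$ contains a graph over a $(d-1)$-dimensional disc of radius $\gtrsim1$. The projections of $N$ balls of radius $\varepsilon$ cover this disc, which gives the first bound.

Translate an event to the origin of space and time. Then (A1) gives $|C(x,0)|\le M|x|^q$. For small $|x|$ and small $s>0$ it follows that
$$|C(x,s)|\ge\gamma s/2-M|x|^q.$$
Hence $\operatorname{dist}(0,\Gamma_s)\ge cs^{1/q}$ for some $c\gtrsim1$. Some agent is within $\varepsilon$ of the origin at time $0$, and it must be within $\varepsilon$ of $\Gamma_s$ at time $s$. Therefore $cs^{1/q}\le2\varepsilon+Vs$. Taking $s$ to be a small constant times $V^{-q/(q-1)}$ gives the second bound.

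Finally, $\Gamma_0$ is covered by $O(1)$ graphs of bounded slope, so its $r$-neighborhood has volume $O(r)$ for $r\lesssim1$. A separation $\delta$ therefore satisfies $N\delta^d\lesssim\varepsilon+\delta$. If $\delta\le\varepsilon$ we are done. Otherwise $\delta\lesssim N^{-1/(d-1)}\lesssim(\varepsilon/N)^{1/d}$ by the first bound. ∎

We now describe the elementary motion, which takes the place of a repulsive force. Fix a small length $h$. The *cell* of a point of the lattice $(h/\sqrt d)\mathbb Z^d$ is the lattice cube of diameter $h$ centered there.

To give each cell a capacity $W$, divide it into $\lceil W^{1/d}\rceil^d$ equal subcubes, of side $\delta\asymp hW^{-1/d}$. Their centers, listed in a fixed order, are the *slots*. A cell holding $k$ agents keeps them in its first $k$ slots.

A *transfer* lowers the count of one cell and raises that of another by the same integer. A *round* consists of at most one transfer for each ordered pair of cells at distance $O(h)$.

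**Lemma 2.** *Suppose that the counts stay in $[0,W]$ in whatever order the transfers of a round are made. Then the round can be executed in $O(1)$ stages, using information from distance $O(h)$. In each stage every agent moves along a segment of length $O(h)$, and the agents stay at least $\delta/\sqrt2$ apart.*

*Proof.* Color the pairs periodically with $O(1)$ colors, so that the smallest boxes of cells containing the pairs of one color are disjoint. Treat one color per stage.

In each box, match the old occupied slots $a_i$ to the new ones $a_i'$ so as to minimize $\sum|a_i-a_i'|^2$. Move the agents synchronously along these segments, as in [17]. Exchanging two destinations cannot lower the sum, so $(a_i-a_j)\cdot(a_i'-a_j')\ge0$. For $0\le s\le1$ this gives
$$
|(1-s)(a_i-a_j)+s(a_i'-a_j')|^2\ge\big((1-s)^2+s^2\big)\delta^2\ge\delta^2/2 .
$$
Agents stay at least $\delta/2$ inside their box, or inside their cell if it belongs to no box. All other pairs are therefore at least $\delta$ apart. ∎

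It remains to decide how many agents each cell should hold.

## 3. Modeling the Swarm as a Density on the Moving Boundary

We want the number of agents per unit area to stay bounded above and below. For this we need to know how the motion of $\Gamma_t$ redistributes area.

Let $t$ be a time without an event and let $p\in\Gamma_t$. By (A1), the relative change of $\nabla C$ is small within a small multiple of $R(p,t)\ge\ell(t)$ from $p$. Hence there is a constant $c_0\in(0,1]$ with the following *graph property*: in the cylinder of radius and half-height $c_0\ell(t)$ centered at $p$, with axis along the normal, $\Gamma_t$ is a graph of slope at most $1/100$ over the tangent disc.

With $\nu=\nabla C/|\nabla C|$, the normal velocity $v=-\partial_tC/|\nabla C|$ and the curvature $H=\operatorname{div}\nu$ satisfy
$$|v|\lesssim R^{1-q},\qquad |H|\lesssim R^{-1}.\tag{1}$$

Between events, the normal flow carries $\Gamma_s$ onto $\Gamma_t$. For $0\le t-s\le1$ it moves points by $O(\int_s^t\ell^{1-q})=O((t-s)^{1/q})$.

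The boundary is also continuous in $d_H$ at $T_j$. Limits of points of $\Gamma_t$ lie in $\Gamma_{T_j}$. Conversely, all points of $\Gamma_{T_j}$ other than $X_j$ are regular, and $X_j$ is not isolated, by (A2).

We can therefore fix a time step $\tau=c_1h^q$, with a small constant $c_1\le1$, such that
$$d_H(\Gamma_s,\Gamma_t)\le h\qquad\text{for }|t-s|\le\tau.\tag{2}$$
Between events, the normal flow then moves each point by at most $h$ in time $\tau$.

**Lemma 3.** *Let $t$ be a time without an event, and let $w\ge0$ be continuously differentiable near $\Gamma_t$. For every ball $B$ of radius $\ell=\ell(t)$,*
$$\int_{\Gamma_t\cap B}w\lesssim\ell\int_{\Gamma_t}(w+|\nabla w|).\tag{3}$$
*If $\ell=1$, each component $\Gamma'$ has area $\asymp1$, and there is a number $\bar w$ such that*
$$\int_{\Gamma'}|w-\bar w|\lesssim\int_{\Gamma'}|\nabla w|.\tag{4}$$

*Proof.* Put $r=c_0\ell/4$ and choose a maximal $r$-separated set $\{p_i\}\subset\Gamma_t$. Let $\Pi_i$ and $\Pi_i^*$ be the graph patches over the tangent discs at $p_i$ of radii $r$ and $4r$. The $\Pi_i$ cover $\Gamma_t$, and the $\Pi_i^*$ have bounded overlap.

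If $\Pi_i$ meets $\Pi_j$, both lie in $\Pi_i^*$. By the Poincaré inequality on a disc, the means of $w$ over them differ by $O(r^{2-d}\int_{\Pi_i^*}|\nabla w|)$. Summing along a chain of distinct patches shows that any two means on one component $\Gamma'$ differ by $O(r^{2-d}\int_{\Gamma'}|\nabla w|)$.

By (A2), $\Gamma'$ has $\gtrsim1/r$ patches. Its smallest mean is therefore $O(r^{2-d}\int_{\Gamma'}w)$. Consequently each of its patches satisfies
$$\int_{\Pi_i}w\lesssim r\int_{\Gamma'}(w+|\nabla w|).$$
The ball $B$ meets $O(1)$ patches, and (3) follows.

If $\ell=1$, there are $O(1)$ patches in all. This gives the area bound. The comparison of means and the Poincaré inequality on each patch give (4). ∎

By (1), area can stretch at the rate $1/|t-T_j|$, which is not integrable in time. Fast stretching is confined to a small ball, however, and (3) lets us share its effect with the rest of the boundary. For times with $\ell(t)\ge h$, put
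$$L=\min(\ell/h,\,1/\ell)^{1/(d+q)},\qquad\lambda(t)=(L\ell)^{-q}.$$
Then $L\ge1$ and $\lambda\ge1$, with $\lambda=1$ when $\ell=1$.

**Lemma 4.** *If $\ell(t)\ge h$ and $w\ge0$ is a time-independent function, continuously differentiable near $\Gamma_t$, then*
$$\Big|\frac d{dt}\int_{\Gamma_t}w\Big|\lesssim\lambda(t)\int_{\Gamma_t}w+h^{1-q}\int_{\Gamma_t}|\nabla w|.\tag{5}$$
*Moreover, for every event,*
$$\int_{h^q\le|t-T_j|\le1}\lambda(t)\,dt\le4(d+q).\tag{6}$$

*Proof.* By the transport formula for moving surfaces, the derivative equals $\int v(\partial_\nu w+Hw)$. By (1), the first term is $O(h^{1-q}\int|\nabla w|)$ and the second is $O(\int R^{-q}w)$. This proves (5) if $\ell=1$.

Otherwise $q\ge2$, and exactly one event satisfies $|t-T_j|<1$. Outside the ball of radius $L\ell$ about $X_j$ we have $R^{-q}\le\lambda$. Inside it we have $R^{-q}\le\ell^{-q}$, and this ball is covered by $O(L^d)$ balls of radius $\ell$. By (3), its contribution is
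$$O\Big(L^d\ell^{1-q}\int_{\Gamma_t}(w+|\nabla w|)\Big).$$
Now $L^d\ell^{1-q}\le\lambda$, because $L^{d+q}\le1/\ell$. Also $L^d\ell^{1-q}\le\ell^{2-q}/h\le h^{1-q}$. This proves (5).

With $s=|t-T_j|$ we have $\lambda=s^{-1}\max(h^q/s,\,s)^{1/(d+q)}$. Bounding the maximum by the sum and integrating gives (6). ∎

The first term in (5) is a change of density that stays bounded across an event. The second can be compensated by moving agents at speed $O(h^{1-q})$. The algorithm below does this without computing either term.

## 4. Collective Motion Algorithm on a Virtual Lattice

Let $t_n=n\tau$. The set $Z_n$ of *nodes* contains every lattice point within $h/2$ of $\Gamma_{t_n}$, and no point farther away than $h$. Distinct nodes are *neighbors*, $z\sim z'$, if $|z-z'|\le12h$. Each node has $O(1)$ neighbors. The total variation of a function on $Z_n$ is
$$\mathrm{TV}(\varphi)=\sum_{\{z,z'\}:\,z\sim z'}|\varphi(z)-\varphi(z')|.$$

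With $\chi(x)=(1-|x|^2/4h^2)_+^2$, define
$$
\psi_z^n(x)=\frac{\chi(x-z)}{\sum_{z'\in Z_n}\chi(x-z')},\qquad m_n(z)=h^{1-d}\int_{\Gamma_{t_n}}\psi_z^n .
$$
The denominator is $\asymp1$ within distance $h$ of $\Gamma_{t_n}$. The *weight* $m_n(z)$ measures the area belonging to $z$.

Put $\Lambda=100/c_0$ and assume $\Lambda h\le1$. If $\ell(t_n)\ge\Lambda h$, the graph property gives $m_n(z)\in[1/A,A]$, with $A$ depending only on $d$. We always truncate $m_n$ to this interval. The truncation can act only very near an event.

A node holds $k_n(z)$ agents and stores a real *mass* $u_n(z)$. One unit of mass represents $Q$ agents. Initially all agents occupy cells of $Z_0$, where they rest until time $t_1$, and
$$Q/b_0\le k_0(z)\le b_0Q,\qquad u_0=k_0/Q.\tag{7}$$
In particular, $N\asymp Qh^{1-d}$.

The algorithm has a gain $\kappa$ and a number of sweeps $J$. At time $t_n$, $n\ge1$, the agents determine $Z_n$ and $m_n$. They then spend time $\tau/3$ on each of three operations.

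1. **Hand over.** The *heirs* of $y\in Z_{n-1}$ are the nodes of $Z_n$ within $3h$ of $y$. The node $y$ divides its mass and its weight equally among its heirs, and its agents as equally as possible. Denote the totals received by $\tilde u,\tilde m,\tilde k$, and put $e=\tilde k/Q-\tilde u$.

2. **Balance.** Starting from $u^0=\tilde u$, compute for $j=0,\dots,J-1$
$$
u^{j+1}(z)=u^j(z)+\frac1J\Big(e(z)+\kappa\sum_{z'\sim z}\operatorname{sgn}\big(\rho^j(z')-\rho^j(z)\big)\Big),\tag{8}
$$
where $m^j=\tilde m+\frac jJ(m_n-\tilde m)$ and $\rho^j=u^j/m^j$ is the density. Set $u_n=u^J$ and record the flux
$$f(z',z)=\frac\kappa J\sum_{j<J}\operatorname{sgn}\big(\rho^j(z')-\rho^j(z)\big).$$

3. **Move.** Whenever $f(z',z)>0$, transfer $\lfloor Qf(z',z)\rfloor$ agents from $z'$ to $z$.

The sign term in (8) is a subgradient step for $\mathrm{TV}(\rho)$, and $|f|\le\kappa$ by construction. By (2), every old node has an heir and every new node is an heir. Hence $m^j\asymp1$.

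Since $u_n(z)=\tilde k(z)/Q+\sum_{z'\sim z}f(z',z)$, rounding errors do not accumulate:
$$
k_n(z)-Qu_n(z)=\sum_{z'\sim z}r_n(z',z),\qquad r_n\text{ antisymmetric},\quad|r_n|<1.\tag{9}
$$

Call step $n$ *regular* if $\ell\ge\Lambda h$ on $[t_{n-1},t_n]$. Put $\sigma_n=\int_{t_{n-1}}^{t_n}\lambda$ for a regular step, and $\sigma_n=1$ otherwise. In both cases $\sigma_n\ge\tau$.

**Lemma 5.** *For every $\varphi\ge0$ on $Z_n$,*
$$
\Big|\sum\varphi\,(m_n-\tilde m)\Big|+Q\Big|\sum\varphi\,e\Big|\lesssim\mathrm{TV}(\varphi)+\sigma_n\sum\varphi.\tag{10}
$$
*In a regular step, $Q|\sum\varphi e|\lesssim\mathrm{TV}(\varphi)$.*

*Proof.* Both $|m_n-\tilde m|$ and $Q|e|$ are $O(1)$, which settles irregular steps. In a regular step, let $\bar\varphi(y)$ be the mean of $\varphi$ over the heirs of $y$, and put $w=\sum_z\varphi(z)\psi_z^n$.

Let $\omega(x)$ be the oscillation of $\varphi$ over the nodes within $5h$ of $x$. These nodes are pairwise neighbors. Since $\sum_z\nabla\psi_z^n=0$, the graph property and (2) give, for $t\in[t_{n-1},t_n]$,
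$$
|\nabla w|\lesssim\omega/h\ \text{ on }\Gamma_t,\qquad h^{1-d}\!\int_{\Gamma_t}\omega\lesssim\mathrm{TV}(\varphi),\qquad h^{1-d}\!\int_{\Gamma_t}w\lesssim\sum\varphi.\tag{11}
$$

By definition, $\sum\varphi m_n=h^{1-d}\int_{\Gamma_{t_n}}w$. If $x\in\Gamma_{t_{n-1}}$ and $\psi_y^{n-1}(x)>0$, all heirs of $y$ are within $5h$ of $x$, so $|\bar\varphi(y)-w(x)|\le\omega(x)$. Thus
$$
\sum\varphi\tilde m=\sum_y\bar\varphi(y)m_{n-1}(y)=h^{1-d}\int_{\Gamma_{t_{n-1}}}w+O(\mathrm{TV}(\varphi)).
$$
Integrating (5) over the step, and using (11) and $\tau\le h^q$, bounds the first term in (10).

The sum $Q\sum\varphi e$ has two parts. The first comes from dividing agents among heirs. For each old node these errors are smaller than one, sum to zero, and lie on nodes that are pairwise neighbors. They contribute $O(\mathrm{TV}(\varphi))$ in total.

By (9), the second part is at most $\sum_{y\sim y'}|\bar\varphi(y)-\bar\varphi(y')|$ in modulus. Let $z,z'$ be heirs of neighbors $y,y'$. Then $|z-z'|\le18h$, and their nearest points on $\Gamma_{t_n}$ are at most $20h$ apart. By the graph property, the midpoint of these two points is within $h/2$ of $\Gamma_{t_n}$, hence within $h$ of a node. That node is within $12h$ of both $z$ and $z'$.

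So $|\varphi(z)-\varphi(z')|$ is bounded by the variation along at most two nearby edges. Each edge is used $O(1)$ times, and the second part is also $O(\mathrm{TV}(\varphi))$. ∎

We measure the imbalance of the swarm by $\beta=\max_z\max(\rho(z),1/\rho(z))$. To control it, put $P=\lceil\log(1/h)\rceil$ and consider the two energies
$$E=\sum_zm\rho^p=\sum_zu^pm^{1-p},\qquad p=\pm P.$$
There are $O(h^{-d})$ nodes and their weights are $\asymp1$. Therefore
$$E^{1/P}\asymp\max_z\rho(z)^{\pm1}.\tag{12}$$
In the hand-over, each new density is a weighted mean of old ones. Hence $\beta$ does not increase, and by convexity of $\rho^p$ neither does $E$.

In the next two lemmas $b\ge2$ is a free parameter. No implied constant depends on $b$, $\kappa$, $J$ or $Q$.

**Lemma 6.** *There is a constant $A_1\ge1$ with the following property. Suppose that*
$$Q\ge b,\qquad\kappa\ge A_1b,\qquad J\ge A_1P\kappa^2b^2/\tau.\tag{13}$$
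*If $\beta\le b$ before sweep $j$ of step $n$, then*
$$
E^{j+1}\le E^j+\frac PJ\Big(A_1\sigma_nE^j-\frac\kappa{4b}\mathrm{TV}\big((\rho^j)^p\big)\Big).\tag{14}
$$

*Proof.* Write $\rho=\rho^j$. A sweep changes each $u$ and $m$ by a relative amount $\eta\lesssim\kappa b/J$, and $P\eta\le1/2$ if $A_1$ is large. In particular the masses stay positive. The second-order Taylor remainder of $E$ is
$$O(P^2\eta^2E^j)=O(P\tau E^j/J).$$

For either sign of $p$, the function $p\rho^{p-1}$ is increasing in $\rho$. So $J$ times the first-order change of $E$ equals
$$
p\sum\rho^{p-1}e+(1-p)\sum\rho^p(m_n-\tilde m)-\kappa P\,\mathrm{TV}(\rho^{p-1}).\tag{15}
$$
Since $d(\rho^p)/d(\rho^{p-1})=p\rho/(p-1)$, we have
$$|1-p|\,\mathrm{TV}(\rho^p)\le bP\,\mathrm{TV}(\rho^{p-1}).\tag{16}$$
Also $\rho^{p-1}/Q\le\rho^p$ and $P/2\le|1-p|\le2P$. By (10), the first two terms of (15) are therefore
$$O\big(bP\,\mathrm{TV}(\rho^{p-1})+P\sigma_nE^j\big).$$
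For large $A_1$, half of the last term of (15) absorbs the total variation here. By (16), the other half is at most $-\frac{\kappa P}{4b}\mathrm{TV}(\rho^p)$. ∎

The *window* of an event consists of the steps whose interval $[t_{n-1},t_n]$ meets $[T_j-1,T_j+1]$. A maximal run of the remaining steps is a *calm period*. In a calm period $\ell=1$ and $\sigma_n=\tau$. A calm period between two windows lasts at least one unit of time.

**Lemma 7.** *There is a constant $A_2$ with the following property. Assume (13) and $\kappa\ge A_2b^4$. Let a calm period start with imbalance $\beta_0$, and consider any sweep in it, with $\beta\le b$ at all earlier stages. After this sweep, $\beta\lesssim\beta_0$. If the boundary is connected and at least $J/\tau$ sweeps of the period have been made, then $\beta\lesssim1$.*

*Proof.* By the graph property, distinct components are at least $c_0\ge100h$ apart. Neither neighbors nor heirs link them. Lemmas 5 and 6 therefore apply separately to the nodes $Z'$ of one component, followed along the normal flow. We restrict all sums to $Z'$. By Lemma 3, $|Z'|\asymp h^{1-d}$.

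The last statement of Lemma 5, applied to the indicator of $Z'$, gives $\sum e=0$. Hence $U=h^{d-1}\sum u$ is constant during the period. At each sweep, $U$ is comparable to the arithmetic mean $\bar\rho$ of the density. In particular, $U^{\pm1}\lesssim\beta_0$.

For $\varphi\ge0$ on $Z'$, inequalities (4) and (11) give
$$
\sum|\varphi-\bar w|\lesssim h^{1-d}\int_{\Gamma'}(\omega+|w-\bar w|)\lesssim\mathrm{TV}(\varphi)/h.
$$
If $\varphi$ vanishes on a fraction $\theta$ of the nodes, the left side is at least $\theta|Z'||\bar w|$. In that case
$$\sum\varphi\lesssim\mathrm{TV}(\varphi)/(\theta h).\tag{17}$$

At least half of the nodes have $\rho\le2\bar\rho$. Since $1/b\le\rho\le b$, a fraction at least $1/(2b^2)$ have $\rho\ge\bar\rho/2$. Apply (17) to $\varphi=\big(\rho^p-(2\bar\rho^{\pm1})^P\big)_+$. We obtain
$$E\le E_*+O(b^2/h)\,\mathrm{TV}(\rho^p),$$
where $E_*$ can be taken constant during the period, with $E_*^{1/P}\lesssim U^{\pm1}$.

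Put $\mu=2A_1+2b$. Because $\tau\le h$, a large enough $A_2$ ensures that
$$\frac\kappa{4b}\mathrm{TV}(\rho^p)\ge\mu\tau(E-E_*).$$
Then (14) yields
$$
E^{j+1}-2E_*\le\Big(1-\frac{P\mu\tau}{2J}\Big)(E^j-2E_*),
$$
and the factor lies in $[0,1]$ by (13). Hand-overs do not increase $E$. After $sJ/\tau$ sweeps, (12) therefore gives
$$\max\rho^{\pm1}\lesssim U^{\pm1}+\exp(-bs)\,\beta_0 .$$

This proves the first claim. For a connected boundary, (7) and (9) give $U=h^{d-1}N/Q\asymp1$. For $s\ge1$ we also have $\exp(-bs)\beta_0\le b\exp(-b)\le1$, which proves the second. ∎

## 5. Collective Motion through Changes of Topology

We can now follow the swarm through any number of events. The regular case $q=1$ is included.

**Theorem 8.** *Assume (A1)–(A3) and (7). There are constants $\kappa,h_0,Q_0$, depending only on the data, and a choice $J\asymp\tau^{-1}\log(1/h)$, with the following property. For all $h\le h_0$ and $Q\ge Q_0$, the algorithm can be executed with sensing and communication range $O(h)$, and for all $t\ge0$*
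$$
d_H(\{x_i(t)\},\Gamma_t)\lesssim h,\qquad\min_{i\ne i'}|x_i(t)-x_{i'}(t)|\gtrsim hQ^{-1/d}.
$$
*The trajectories are piecewise linear, with speed $O(h^{1-q})$.*

*Proof.* We first bound the density. A window contains at most $2(\Lambda h)^q/\tau+2=O(1)$ irregular steps. Together with (6), this gives $\sum\sigma_n\lesssim1$ over the window. By (12) and (14), as long as Lemma 6 applies, $\beta$ grows within a window by a factor
$$O\Big(\exp\big(A_1\textstyle\sum\sigma_n\big)\Big)=O(1).$$

Combining this with Lemma 7, we find a constant $G\ge2$, independent of $b$, for which the following statements hold. They require only the parameter conditions of Lemma 7 and that $\beta\le b$ at all earlier stages.

* Initially $\beta\le G$.
* Within a window or a calm period, $\beta$ is at most $G$ times its value at the start.
* At the end of a calm period between two windows in which the boundary is connected, $\beta\le G$.

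By (A3), at any moment at most $2K+1$ windows and calm periods have begun since the initial time or the end of the last such connected period. Choose $b=G^{2K+2}$. Then choose $\kappa$ and $Q_0$ to satisfy the conditions of Lemma 7, and take the least $J$ allowed by (13). Induction over the sweeps gives $\beta\le b$ for all time. From now on $b$ and $\kappa$ are constants depending only on the data.

Next we realize the transfers. All masses are $\asymp1$. By (9), both $k_n$ and $\tilde k$ are $\asymp Q$ once $Q_0$ is large. The hand-over is a single round, in which no cell sends more than its initial count or receives more than $O(Q)$ agents.

Divide the last operation of each step into $S$ rounds. After round $s$, let the cumulative transfer on an edge with $f>0$ be $\lfloor sQf/S\rfloor$. The count at a node is then within $O(1)$ of
$$(1-s/S)\tilde k+(s/S)Qu_n\asymp Q.$$
During a round it changes by $O(\kappa Q/S+1)$. For large constants $S$ and $Q_0$, it stays positive and $O(Q)$.

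Lemma 2 thus applies with $W\asymp Q$ and gives the separation. Each agent travels $O(h)$ per step, in $O(1)$ stages, so its speed is $O(h/\tau)=O(h^{1-q})$.

Finally, at time $t_n$ the occupied cells are exactly those of $Z_{n-1}$. The bound on travel and (2) give the Hausdorff estimate throughout $[t_n,t_{n+1}]$. ∎

**Corollary 9.** *For all $N\ge N_0$ and $V\ge V_0$, where $N_0$ and $V_0$ depend only on the data, the algorithm can be run with $N$ agents of speed at most $V$ so that*
$$
\varepsilon\asymp\begin{cases}N^{-1/(d-1)},&q=1,\\ N^{-1/(d-1)}+V^{-1/(q-1)},&q\ge2,\end{cases}
$$
*with separation $\asymp(\varepsilon/N)^{1/d}$. No motion has an error of smaller order, and no motion with this error has a separation of larger order.*

*Proof.* For $q=1$ take $h=(Q_0/N)^{1/(d-1)}$. For $q\ge2$ take the larger of this number and a sufficiently large multiple of $V^{-1/(q-1)}$. Put $Q=Nh^{d-1}$ and distribute the agents evenly over $Z_0$. Since $|Z_0|\asymp h^{1-d}$, condition (7) holds with $b_0$ depending only on the other data. Apply Theorems 8 and 1, noting that $hQ^{-1/d}=(h/N)^{1/d}$. ∎

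The initial condition (7) requires no prior knowledge of the boundary. It can be produced by a fleet arriving from outside the cube.

**Proposition 10.** *For small $h$ and large $Q$, there is a formation of $O(Qh^{1-d})$ agents outside the cube at time $-1$, depending on $C$ only through the data, from which (7) is reached by time $t_1$. The speed and separation obey the bounds of Theorem 8. At least a fixed fraction of the fleet stays, and the rest leaves the cube.*

*Proof.* Put $g=\gamma/(2\sqrt d)$ and $D=12M/g$, and let $r>0$ be a small constant. Along each axis-parallel lattice line that meets a slightly enlarged cube, send a convoy of squads of $\lceil Q\rceil$ agents. The squads are spaced between $r/2$ and $r$ apart, and they span the enlarged cube at time $-r$.

At that time, a squad at $y$ on a line in the $i$-th direction stays if $|C|\le2Mr$ and $|\partial_iC|\ge g$ at $y$. The others continue in convoy and leave by time $-r/2$.

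Consider a squad that stays. For small $r$, we have $|\partial_iC|\ge g/2$ within distance $Dr$ of $y$ during $[-r,0]$, and $|C(y,t)|\le3Mr$. So $C$ has exactly one zero on this part of the line. The zero is within $Dr/2$ of $y$ and moves at speed at most $2M/g$. Hopping from cell to cell according to the sign of $C$, at a large constant speed, the squad reaches it before time $0$ and remains within $O(h)$ of it. Each cell holds $O(1)$ squads throughout, so Lemma 2 applies.

Now let $p\in\Gamma_0$ and choose $i$ with $|\partial_iC(p,0)|\ge2g$. Some line in the $i$-th direction passes within $h/2$ of $p$, and at time $-r$ it has a squad within $r$ of $p$. This squad passes both tests. At the point of the line nearest to $p$ we have $|C(\cdot,0)|\le Mh/2$, so the squad's zero at time $0$ is within $O(h)$ of $p$.

Thus every node of $Z_0$ is within $O(h)$ of a staying squad, and conversely. In one further round, each squad shares its agents evenly among the nodes within that distance. Every node receives $\asymp Q$ agents, and there are $\asymp h^{1-d}$ nodes. ∎

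We close with three remarks on the cost and the assumptions.

*Sensing and communication.* Without events, point measurements of $C$ and $\nabla C$ suffice. Within distance $O(h)$ of an agent, linearization gives the boundary up to $O(h^2)$ and its normal up to $O(h)$. This determines an admissible $Z_n$, and the weights up to $O(h)=O(\tau)$. Such errors are absorbed by the term $\sigma_n\sum\varphi$ in (10). Neighboring nodes make $J/\tau\asymp h^{-2q}\log(1/h)$ exchanges per unit time in the balancing operation, of one number each.

*Assumption (A2).* This excludes components that are born or vanish at a point. If that happens at distance $a$ from the rest of the boundary, then $\Gamma_t$ jumps by at least $a$ in $d_H$. Every continuous motion then has $\varepsilon\ge a/2$, whatever $N$ and $V$ are.

*Assumption (A3).* The following cycle shows why some such condition is needed when the future is unknown. Of two distant spheres, the first splits in two. The piece holding more agents leaves and merges with the second sphere, while the other piece grows back to the original size. If the error is small, no agent can cross between separated pieces. Each repetition therefore at least halves the population of the first sphere.

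## 6. Conclusions

We have given a local, collision-free algorithm that keeps a fixed population of agents spread over a moving boundary for all time. It works in any dimension and passes through splitting, merging and changes of genus without detecting them. Its error and separation have optimal order for every admissible field. On a regular boundary, accuracy is limited only by the number of agents. At a generic change of topology, an error $\varepsilon$ also requires a speed of order $1/\varepsilon$, and that speed suffices.

The results are analytical, and we report no simulations. The constants have not been optimized and may be large. The model assumes synchronous agents with exact measurements and no turning constraints, whereas [4–6] treat more restricted vehicles on regular boundaries. Natural next steps are to allow noise and bounded acceleration, and to reduce the communication to a bounded number of exchanges per move.

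## References

1. I. Triandaf and I. B. Schwartz, A collective motion algorithm for tracking time-dependent boundaries, *Math. Comput. Simulation* 70 (2005); arXiv:nlin/0510012.
2. A. L. Bertozzi, M. Kemp and D. Marthaler, Determining environmental boundaries: asynchronous communication and physical scales, *Proc. Block Island Workshop on Cooperative Control* (2003), Springer.
3. S. Susca, F. Bullo and S. Martínez, Monitoring environmental boundaries with a robotic sensor network, *IEEE Trans. Control Syst. Technol.* 16 (2008).
4. A. S. Matveev, M. C. Hoy, K. S. Ovchinnikov, A. M. Anisimov and A. V. Savkin, Robot navigation for monitoring unsteady environmental boundaries without field gradient estimation, *Automatica* 62 (2015); proofs in arXiv:1504.01977.
5. K. Ovchinnikov, A. Semakova and A. Matveev, Cooperative surveillance of unknown environmental boundaries by multiple nonholonomic robots, *Robotics and Autonomous Systems* 72 (2015).
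6. A. S. Matveev and A. A. Semakova, Distributed 3D navigation of swarms of non-holonomic UAVs for coverage of unsteady environmental boundaries, *Drones* 6 (2022).
7. X. Xu and Y. Diaz-Mercado, Multi-agent control using coverage over time-varying domains, arXiv:1909.05377.
8. J. Chacon, M. Chen and R. C. Fetecau, Safe coverage of moving domains for vehicles with second order dynamics, arXiv:2009.12211.
9. B. Bao, J. Cortés and S. Martínez, Distributed time-varying coverage control via singular perturbations, arXiv:2512.02163.
10. X. Feng and C. Zhai, Distributed coverage control on poriferous surface via poly-annulus conformal mapping, arXiv:2601.13688.
11. J. Keene, C. Manzie, A. Chapman and P. M. Dower, Time-varying coverage via diffeomorphic coverage control, arXiv:2611.20489.
12. H.-L. Cheng, T. K. Dey, H. Edelsbrunner and J. Sullivan, Dynamic skin triangulation, *Discrete Comput. Geom.* 25 (2001), 525–568.
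13. A. Witkin and P. Heckbert, Using particles to sample and control implicit surfaces, *Proc. SIGGRAPH* (1994).
14. F. Chen, Y. Cao and W. Ren, Distributed average tracking of multiple time-varying reference signals with bounded derivatives, *IEEE Trans. Automat. Control* 57 (2012).
15. E. Anshelevich, D. Kempe and J. Kleinberg, Stability of load balancing algorithms in dynamic adversarial systems, *SIAM J. Comput.* 37 (2008).
16. H. Akbari, P. Berenbrink and T. Sauerwald, A simple approach for adapting continuous load balancing processes to a discrete setting, *Proc. PODC* (2012).
17. M. Turpin, N. Michael and V. Kumar, CAPT: Concurrent assignment and planning of trajectories for multiple robots, *Int. J. Robotics Research* 33 (2014).
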